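# Minimax estimation of the skill distribution in a Bradley–Terry tournament

Claude

*Autonomous unpublished manuscript*

We consider a tournament among $n$ players whose skills are drawn from an unknown distribution. Each pair meets with probability $p$ and then plays $k$ games according to the Bradley–Terry model, so that a player takes part in about $D=npk$ games. The known upper and lower bounds for estimating the skill density differ by a polynomial factor. We close this gap for every smoothness $s>0$, every $k$ and every $p$ above a constant multiple of the connectivity threshold. The minimax integrated squared risk is of order
$$n^{-2s/(2s+1)}+\big(D\log(e+n^{2/(2s+1)}/D)\big)^{-s}.$$
Without any smoothness, the minimax Wasserstein risk is of order $n^{-1/2}+(D\log n)^{-1/2}$. The estimators combine a nearly unbiased estimate of a characteristic function with a spectral cut-off. The lower bounds follow from a comparison with a multiplicative deconvolution problem.

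## 1 Introduction

Let $\alpha_1,\dots,\alpha_n$ be independent and identically distributed (i.i.d.) positive random variables, the skills of $n$ players. In the model of Bradley and Terry (1952), player $i$ beats player $j$ with probability
$$\frac{\alpha_i}{\alpha_i+\alpha_j}.$$
We observe only the results of games and want to estimate the law of the skills. This is a deconvolution problem in which the error distribution is unknown: each result depends on the skill of an opponent, whose law is the object to be estimated.

Most of the literature concerns individual skills. Negahban, Oh and Shah (2017) introduce a spectral estimator. Chen, Fan, Ma and Wang (2019) bound its entrywise error by a multiple of $(\log n/D)^{1/2}$, where $D=npk$. Diel, Le Corff and Lerasle (2020) study likelihood estimation of the skill distribution under a sparse round-robin schedule.

Jadbabaie, Makur and Shah (2020) formulate the nonparametric problem treated here. They apply a kernel density estimator to the spectral estimates. For $s$-Hölder densities they bound its integrated squared risk by a multiple of
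$$\Big(\frac{\log n}{D\wedge n}\Big)^{s/(s+1)}.$$
Their lower bound is the rate $n^{-2s/(2s+1)}$ for directly observed skills. The two exponents differ for every $s$, and the lower bound does not depend on the schedule. The minimax rate has therefore remained open, even for a complete round robin.

We determine this rate, as well as the rate in Wasserstein distance. Both show that the distribution can be resolved on a finer scale than the error $D^{-1/2}$ of a single skill. A logarithmic gain of this kind is known for independent binomial observations, see Tian, Kong and Valiant (2017) and Vinayak, Kong, Valiant and Kakade (2019). In a tournament the observations are dependent and the map from skills to winning frequencies is unknown.

Several ingredients of the proofs are borrowed:

- The product in Section 3.1 is a version of the Poisson estimator of an exponential (Beskos, Papaspiliopoulos, Roberts and Fearnhead, 2006).
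- Centring at a pilot estimate is in the spirit of local moment matching (Han, Jiao and Weissman, 2018).
- Lemma 3.2 uses a contraction argument similar to that of Chatterjee, Diaconis and Sly (2011) for degree sequences.
- The lower bounds use the representation of a game as a race of exponential variables (see Caron and Doucet, 2012) and oscillating perturbations as in Fan (1991).

Section 2 introduces the model and compares it with a multiplicative measurement model. Section 3 constructs the estimators, and Section 4 states the minimax rates. The longer proofs are collected in the Appendix.

## 2 Model assumptions and preliminaries

### 2.1 The tournament model

We work with the log-skills $\theta_i=\log\alpha_i$ and put $\psi(t)=1/(1+e^{-t})$. Fix $B>0$ and let $I=[-B,0]$.

**Assumption A.I.** The $\theta_i$ are i.i.d. with law $P$ on $I$. Independently of them, the indicators $A_{ij}=A_{ji}$, $i<j$, are i.i.d. Bernoulli($p$). Given these variables, each pair with $A_{ij}=1$ plays $k$ games, independently of all other pairs. Player $i$ wins $Y_{ij}\sim\mathrm{Bin}(k,\psi(\theta_i-\theta_j))$ of them, and $Y_{ji}=k-Y_{ij}$. We observe all $A_{ij}$ and $A_{ij}Y_{ij}$. Finally,
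$$np\ge C_0\log n$$
for a sufficiently large constant $C_0=C_0(B)$.

The data do not change when all log-skills are shifted. Following Jadbabaie, Makur and Shah (2020), we fix the shift by the upper endpoint of the support. Let $\mathcal D=\mathcal D(s,R,b)$ be the set of densities $f$ on $I$ with
$$\|f\|_{C^s(I)}\le R,\qquad f(0)\ge b.$$
Here $\|f\|_{C^s(I)}$ is the maximum of the supremum norms of the derivatives up to order $\lceil s\rceil-1$ and of the Hölder constant of the last one, with exponent $s-\lceil s\rceil+1$. We assume $R>1/B$ and $0<b\le1/B$. Passing to the density of $\alpha_i$ on $[e^{-B},1]$ changes Hölder norms and $L^2$-distances only by constant factors.

For arbitrary laws we use the Wasserstein distance up to a shift,
$$\rho(P,Q)=\inf_{\tau\in\mathbb R}W_1(P,Q*\delta_\tau).$$

**Notation 2.1.** We write $D=npk$ and $\mathcal F\varphi(\xi)=\int e^{\mathrm i\xi t}\varphi(t)\,dt$. The constants $c,C$ and those hidden in $\lesssim$ and $\asymp$ do not depend on $n,p,k$ or the unknown law. Throughout, $n$ exceeds a constant of the same kind. All minimisers are taken over compact sets and are selected measurably. We often use $\sqrt{D\log n}\le D$.

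### 2.2 A pilot estimator

Fix disjoint sets $V_1,V_2,V_3$ of $m=\lfloor n/3\rfloor$ players each. Put
$$\tau_0=-\frac1m\sum_{j\in V_3}\theta_j,\qquad \vartheta_i=\theta_i+\tau_0\in[-B,B].$$

We use Theorem 5 of Chen, Fan, Ma and Wang (2019). It concerns $n$ fixed skills with bounded ratios, normalised to a probability vector $\pi^*$. If $np\ge c_0\log n$ with $c_0$ large, then the spectral estimator $\pi$ satisfies
$$\|\pi-\pi^*\|_\infty\lesssim\|\pi^*\|_\infty\sqrt{\log n/(npk)}$$
with probability $1-O(n^{-5})$.

Apply this estimator to the sub-tournaments on $V_1\cup V_3$ and on $V_2\cup V_3$. Take logarithms and centre each result at its mean over $V_3$, using the value zero if this is undefined. We obtain $\tilde\theta_i$, $i\in V_1\cup V_2$, such that the event
$$\mathcal E=\Big\{\max_{i\in V_1\cup V_2}|\tilde\theta_i-\vartheta_i|\le\varepsilon\Big\},\qquad \varepsilon=C\sqrt{\log n/D},$$
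satisfies $\mathbb P(\mathcal E^c)\lesssim n^{-5}$. Note that $\varepsilon^2\lesssim1/k$.

Let $\mathcal G$ be the $\sigma$-field generated by all skills and these two sub-tournaments. It contains no games between $V_1$ and $V_2$.

### 2.3 Comparison with a multiplicative measurement model

Let $M=\lceil2D\rceil$ and let $\Gamma_1,\dots,\Gamma_n$ be i.i.d. Gamma$(M,1)$ variables, independent of the skills. Consider the noisy skills $\alpha_iM/\Gamma_i$, with logarithms
$$X_i=\theta_i-\log(\Gamma_i/M).$$

**Lemma 2.2 (Reduction).** *With probability at least $1/2$, all degrees of the graph $(A_{ij})$ are at most $2np$. Given such a graph, the results of all games can be generated from $X_1,\dots,X_n$ by a randomisation that does not depend on $P$.*

*Proof of Lemma 2.2.* By Chernoff's bound, the first event fails with probability at most $ne^{-np/3}$.

Split $Me^{-X_i}=\Gamma_i/\alpha_i$ into $M$ parts by an independent uniform Dirichlet vector. Given the skills, the parts are i.i.d. exponential with rate $\alpha_i$. Player $i$ has at most $M$ games. Assign a different part to each of them, and let the smaller of the two parts win each game. The results are independent and have the Bradley–Terry probabilities. ∎

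Let $g$ be the density of $-\log(\Gamma_1/M)$. The Mellin transform of the gamma law and the product formula for the gamma function give
$$|\mathcal Fg(\xi)|^2=\frac{|\Gamma(M+\mathrm i\xi)|^2}{\Gamma(M)^2}=\prod_{j\ge0}\Big(1+\frac{\xi^2}{(M+j)^2}\Big)^{-1}\le\Big(1+\frac{\xi^2}{4M^2}\Big)^{-M}.\tag{2.1}$$

## 3 Estimation strategy for unknown opponents

For $x\in[-B,B]^{V_1\cup V_2}$, $a\in\{1,2\}$ and $i\in V_a$, define
$$T_a^x(t)=\frac1m\sum_{j\in V_{3-a}}\psi(t-x_j),\qquad u_i^x=T_a^x(x_i),\qquad c_a^x(\xi)=\frac1m\sum_{i\in V_a}e^{\mathrm i\xi u_i^x}.$$
Each $T_a^x$ is an increasing bijection from $\mathbb R$ onto $(0,1)$. On a fixed compact interval its derivatives are bounded, and its first derivative is bounded away from zero, uniformly in $x$ and $m$.

We call $u_i=u_i^\vartheta$ the *score* of player $i$. It is the average probability of beating a member of the other group. We first estimate the distribution of the scores, and then the map from skills to scores.

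### 3.1 Estimating the characteristic function of the scores

For $i\in V_a$ and $j\in V_{3-a}$ put
$$\tilde\psi_{ij}=\psi(\tilde\theta_i-\tilde\theta_j),\qquad \tilde u_i=\frac1m\sum_{j\in V_{3-a}}\tilde\psi_{ij},\qquad Z_{ij}=\frac{A_{ij}}{mp}\Big(\frac{Y_{ij}}k-\tilde\psi_{ij}\Big).$$
Define
$$\Phi_i(\xi)=e^{\mathrm i\xi\tilde u_i}\prod_{j\in V_{3-a}}(1+\mathrm i\xi Z_{ij}),\qquad \hat c_a(\xi)=\frac1m\sum_{i\in V_a}\Phi_i(\xi).$$

**Lemma 3.1 (Error of the product estimator).** *There is a constant $C_1\ge1$ such that on $\mathcal E$, for every $\mathcal G$-measurable set $V\subseteq V_a$ and all $|\xi|\le\sqrt{D\log n}$,*
$$\mathbb E\Big[\Big|\frac1m\sum_{i\in V}\big(\Phi_i(\xi)-e^{\mathrm i\xi u_i}\big)\Big|^2\,\Big|\,\mathcal G\Big]\lesssim\frac{|V|}m\cdot\frac{\xi^2}{nD}\,e^{C_1\xi^2/D}.$$

*Proof of Lemma 3.1.* We condition on $\mathcal G$. The variables $Z_{ij}$, $i\in V_a$, $j\in V_{3-a}$, are then independent. Put $\mu_{ij}=\psi(\vartheta_i-\vartheta_j)-\tilde\psi_{ij}$, so that $|\mu_{ij}|\le\varepsilon/2$. We have
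$$\mathbb EZ_{ij}=\frac{\mu_{ij}}m,\qquad \sum_j\frac{\mu_{ij}}m=u_i-\tilde u_i,\qquad \sum_j\mathbb EZ_{ij}^2\le\frac{1/k+\varepsilon^2}{4mp}\lesssim\frac1D.$$

Since $|\log(1+\mathrm iy)-\mathrm iy|\le y^2/2$ for real $y$,
$$\mathbb E\Phi_i(\xi)=e^{\mathrm i\xi\tilde u_i}\prod_j(1+\mathrm i\xi\mu_{ij}/m)=e^{\mathrm i\xi u_i+r_i},\qquad |r_i|\le\frac{\xi^2\varepsilon^2}{8m}\lesssim\frac{\xi^2\log n}{nD}.$$
The last quantity is at most $(\log n)^2/n$, so the bias is $O(\xi^2\log n/(nD))$.

Moreover, $|\mathbb E\Phi_i(\xi)|\ge1$ and
$$\mathbb E|\Phi_i(\xi)|^2=\prod_j(1+\xi^2\mathbb EZ_{ij}^2)\le e^{C\xi^2/D}.$$
Hence the variance is at most $C(\xi^2/D)e^{C\xi^2/D}$. The $\Phi_i$, $i\in V_a$, are independent, and adding the variance and the squared bias of their sum proves the claim. ∎

### 3.2 Estimating the score function

For a pair of functions $c=(c_1,c_2)$ set
$$\|c\|_*^2=\sum_{a=1}^2\int_{|\xi|\le\sqrt D}\frac{|c_a(\xi)|^2}{(1+\xi^2)^2}\,d\xi.$$

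**Lemma 3.2 (Stability).** *Fix $r\ge1$. For all $x,y\in[-B,B]^{V_1\cup V_2}$ there is $t\in[-2B,2B]$ such that*
$$\sup_{|z|\le B}|T_1^y(z+t)-T_1^x(z)|\lesssim\|c^x-c^y\|_*+D^{-r}.$$

The proof is in Appendix A. Let $\hat x$ minimise $\|\hat c-c^x\|_*$ and put $\hat T=T_1^{\hat x}$. For a law $Q$ on $I$ and $|\tau|\le3B$ define
$$c_{Q,\tau}(\xi)=\int e^{\mathrm i\xi\hat T(\theta+\tau)}\,Q(d\theta).$$
We write $c_{f,\tau}$ if $Q$ has density $f$. Let $T(\theta)=T_1^\vartheta(\theta+\tau_0)$, so that $u_i=T(\theta_i)$ for $i\in V_1$.

**Proposition 3.3 (Risk bound for the transform).** *Fix $r\ge1$. There is a random $\tau_*\in[-3B,3B]$ such that $\zeta=\sup_{\theta\in I}|\hat T(\theta+\tau_*)-T(\theta)|$ satisfies*
$$\mathbb E[1_{\mathcal E}\zeta^2]\lesssim(nD)^{-1}+D^{-r}.\tag{3.1}$$
*Moreover, for $|\xi|\le\sqrt{D\log n}$,*
$$\mathbb E\big[1_{\mathcal E}|\hat c_1(\xi)-c_{P,\tau_*}(\xi)|^2\big]\lesssim\frac{1\wedge\xi^2}n+\frac{\xi^2}{nD}e^{C_1\xi^2/D}+\frac{\xi^2}{D^r}.\tag{3.2}$$

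*Proof of Proposition 3.3.* By definition, $\|c^{\hat x}-c^\vartheta\|_*\le2\|\hat c-c^\vartheta\|_*$. Lemma 3.1 gives $\mathbb E[1_{\mathcal E}\|\hat c-c^\vartheta\|_*^2]\lesssim(nD)^{-1}$. Lemma 3.2 with $x=\vartheta$ and $y=\hat x$ now yields (3.1), with $\tau_*=\tau_0+t$.

The function $T$ depends only on the skills in $V_2\cup V_3$. Given these, $c_1^\vartheta(\xi)$ is an average of $m$ i.i.d. variables with mean $\int e^{\mathrm i\xi T}dP$ and variance at most $1\wedge\xi^2$. This mean differs from $c_{P,\tau_*}(\xi)$ by at most $|\xi|\zeta$. Together with Lemma 3.1 and (3.1), this proves (3.2). ∎

### 3.3 Spectral cut-off estimators

Let $K>1$ be the unique solution of
$$K^{2s+1}e^{K^2/D}=n.\tag{3.3}$$
Then $K\le\sqrt{D\log n}$, $K\le n^{1/(2s+1)}$ and $K\to\infty$. Put $L=K/\sqrt{2C_1}$ and $h=1/L$.

**Definition 3.4 (Density estimator for $s>1/2$).** Let $(\hat f,\hat\tau)$ minimise
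$$\int_{-L}^L|\hat c_1-c_{f,\tau}|^2\quad\text{over }\mathcal D\times[-3B,3B].$$

For rougher densities we locate the upper endpoint separately. Fix a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\operatorname{supp}\mathcal F\chi\subseteq[-1,1]$. Put
$$\tilde u^+=\max_{i\in V_1}\tilde u_i,\qquad w=\varepsilon+3h,\qquad V^+=\{i\in V_1:\tilde u_i\ge\tilde u^+-w\},$$
and
$$\hat q(v)=\frac1{2\pi m}\operatorname{Re}\sum_{i\in V^+}\int\mathcal F\chi(h\xi)e^{-\mathrm i\xi v}\Phi_i(\xi)\,d\xi.$$
Let $\hat u$ be the largest point $v$ of the grid $h\mathbb Z\cap[\tilde u^+-w,\tilde u^++w]$ with $\hat q(v)\ge b_1$. Here $b_1>0$ is a small constant fixed in Appendix B. If there is no such point, set $\hat u=\tilde u^+$.

**Definition 3.5 (Density estimator for $s\le1/2$).** Let $\hat\tau\in[-3B,3B]$ minimise $|\hat T(\tau)-\hat u|$, and put
$$\hat F(v)=\frac1{2\pi}\int_{-L}^Le^{-\mathrm i\xi v}\hat c_1(\xi)\,d\xi.$$
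For $\theta\in I$, let $\hat f(\theta)$ be the projection of $\hat T'(\theta+\hat\tau)\hat F(\hat T(\theta+\hat\tau))$ onto $[0,R]$.

**Definition 3.6 (Estimator of the law).** Put $L'=\sqrt{D\log n/(4C_1)}$. Let $(\hat P,\hat\tau)$ minimise
$$\int_{-L'}^{L'}|\hat c_1(\xi)-c_{Q,\tau}(\xi)|^2\,\xi^{-2}\,d\xi$$
over all laws $Q$ on $I$ and all $|\tau|\le3B$.

## 4 Minimax optimal rates

**Theorem 4.1 (Main result).** *Under Assumption A.I, for every $s>0$ and uniformly in $p$ and $k$,*
$$\inf_{\check f}\sup_{f\in\mathcal D}\mathbb E\|\check f-f\|_2^2\asymp K^{-2s}\asymp n^{-\frac{2s}{2s+1}}+\Big(D\log\big(e+n^{\frac2{2s+1}}/D\big)\Big)^{-s}.$$
*The infimum is over all estimators. The rate is attained by the estimators of Definitions 3.4 and 3.5.*

The second equivalence is elementary. With $N=n^{2/(2s+1)}$ and $x=K^2/D$, equation (3.3) reads
$$x+(s+\tfrac12)\log x=(s+\tfrac12)\log(N/D).$$
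Thus $K^2\asymp N$ if $D\ge N$, and $K^2\asymp D\log(e+N/D)$ otherwise.

**Theorem 4.2 (Wasserstein risk).** *Under Assumption A.I, uniformly in $p$ and $k$,*
$$\inf_{\check P}\sup_P\mathbb E\,\rho(\check P,P)\asymp n^{-1/2}+(D\log n)^{-1/2},$$
*where the supremum is over all laws on $I$. The rate is attained by the estimator of Definition 3.6.*

Both theorems are proved in Appendix B. Table 1 compares Theorem 4.1 with the upper bound of Jadbabaie, Makur and Shah (2020).

| Schedule | Previous upper bound | Minimax risk |
|---|---|---|
| $D\asymp\log n$ | does not tend to $0$ | $(\log n)^{-2s}$ |
| $D=n^a$, $0<a<1\wedge\frac2{2s+1}$ | $(\log n/D)^{s/(s+1)}$ | $(D\log n)^{-s}$ |
| $p=k=1$, $s<1/2$ | $(\log n/n)^{s/(s+1)}$ | $(n\log n)^{-s}$ |
| $D\ge n^{2/(2s+1)}$ | $(\log n/(D\wedge n))^{s/(s+1)}$ | $n^{-2s/(2s+1)}$ |

*Table 1*

**Remark 4.3.** The rate for directly observed skills is attainable if and only if $D\gtrsim n^{2/(2s+1)}$. For $s=2$, about $n^{2/5}$ games per player suffice. For $s<1/2$, even a complete round robin does not. The density estimators use the constants of the class. We make no claim about adaptation, about the computational cost of the minimisations, or about the range $np=o(\log n)$.

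# Appendix

## A Proofs of Section 3

*Proof of Lemma 3.2.* Write $\eta=\|c^x-c^y\|_*+D^{-r}$ and
$$\Psi_a=(T_a^y)^{-1}\circ T_a^x,\qquad e_a(z)=\Psi_a(z)-z.$$
Both $T_a^x(z)$ and $T_a^y(z)$ lie between $\psi(z-B)$ and $\psi(z+B)$, so $|e_a|\le2B$. For $|z|\le B$,
$$\frac1m\sum_{j\in V_2}\psi(z-x_j)=T_1^y(\Psi_1(z))=\frac1m\sum_{j\in V_2}\varphi_z(u_j^y),$$
where $\varphi_z(v)=\psi\big(\Psi_1(z)-(T_2^y)^{-1}(v)\big)$.

All $u_j^x$ and $u_j^y$ lie in $[\psi(-2B),\psi(2B)]$. Multiply $\varphi_z$ by a fixed smooth cut-off that equals one on this interval and has compact support in $(0,1)$. The derivatives of the product are bounded uniformly in $x,y,z$. Fourier inversion and the Cauchy–Schwarz inequality on $|\xi|\le\sqrt D$, together with the rapid decay of the Fourier transform outside this range, give
$$\Big|\frac1m\sum_{j\in V_2}\big(\varphi_z(u_j^y)-\varphi_z(u_j^x)\big)\Big|\lesssim\eta.$$

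Now $\varphi_z(u_j^x)=\psi(\Psi_1(z)-\Psi_2(x_j))$. By the mean value theorem,
$$\Big|\frac1m\sum_{j\in V_2}w_j(z)\big(e_1(z)-e_2(x_j)\big)\Big|\lesssim\eta,\qquad c\le w_j(z)\le\tfrac14.$$
Hence $e_1(z)$ is within $C\eta$ of a convex combination of the values $e_2(x_j)$. All weights of this combination are at least $c'/m$, for a constant $c'\in(0,1)$.

For oscillations over $[-B,B]$ it follows that
$$\operatorname{osc}e_1\le(1-c')\operatorname{osc}e_2+C\eta.$$
The same holds with the indices exchanged, and therefore $\operatorname{osc}e_1\lesssim\eta$. Take $t=e_1(0)$ and use that $T_1^y$ is Lipschitz. ∎

## B Proofs of Section 4

### Upper bounds

All losses are bounded, so $\mathcal E^c$ contributes $O(n^{-5})$ and can be ignored. Put $x=K^2/D$ and
$$\Delta_*^2=\frac1{2\pi}\int_{-L}^L|\hat c_1-c_{f,\tau_*}|^2.$$
By (3.3) we have $K/n=K^{-2s}e^{-x}$. Using (3.2) with $r=2s+3$, and $L\le D$, we obtain
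$$\mathbb E[1_{\mathcal E}\Delta_*^2]\lesssim\frac Kn(1+xe^{x/2})+L^3D^{-r}\lesssim K^{-2s}.\tag{B.1}$$

**Lemma B.1 (Inversion with an unknown shift).** *Let $s>1/2$, let $f,f'\in\mathcal D$ and let $|\tau|,|\tau'|\le3B$. Put $\Delta^2=\frac1{2\pi}\int_{-L}^L|c_{f,\tau}-c_{f',\tau'}|^2$. Then*
$$\|f-f'\|_2\lesssim\Delta+h^s.$$

Here $f'$ denotes a second density, not a derivative.

*Proof of Lemma B.1.* Let $F$ and $G$ be the densities with characteristic functions $c_{f,\tau}$ and $c_{f',\tau'}$. Each is supported on an interval of length at least $c$. On that interval it has bounded $C^s$-norm, and its value at the right endpoint is at least $c$. Set
$$\gamma=(2s-1)\wedge\frac1{2s+2},\qquad H=h^{1-\gamma}+C_2\Delta^2,$$
with $C_2$ large. We may assume that $H$ is below a small constant, since otherwise $\Delta\gtrsim1$ and the claim is trivial.

*Step 1: the endpoints.* By symmetry, let $G$ have right endpoint $v_0$ and let $F$ have right endpoint $v_0-\delta$, with $\delta\ge0$. For a fixed $\varphi\in C_c^\infty(\mathbb R)$ put $\varphi_H(v)=\varphi((v-v_0)/H)$. Split Parseval's identity at $|\xi|=L$ and use $h/H\le h^\gamma$. For a sufficiently large fixed $N$ this gives
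$$\Big|\int(F-G)\varphi_H\Big|\lesssim\Delta H^{1/2}+H^{1/2}(h/H)^N\lesssim\Delta H^{1/2}+H^{s+1}.\tag{B.2}$$

Suppose $\delta\ge H$. Taking a nonnegative bump $\varphi$ supported in $(-1,0)$ gives $H\lesssim\Delta H^{1/2}+H^{s+1}$. This is impossible for large $C_2$ and small $H$. Hence $\delta<H$.

Now choose $\varphi$ with $\varphi=1$ on $[-1,0]$ and $\int_{-\infty}^0t^j\varphi(t)\,dt=0$ for $0\le j<s$. Taylor's formula gives $\int G\varphi_H=O(H^{s+1})$. Extend $F$ to $[v_0-\delta,v_0]$ by its Taylor polynomial at $v_0-\delta$, and call the extension $F^e$. In the same way,
$$\int F\varphi_H=O(H^{s+1})-\int_{v_0-\delta}^{v_0}F^e.$$
The last integral is at least $c\delta$. By (B.2),
$$|\tau-\tau'|\asymp\delta\lesssim\Delta H^{1/2}+H^{s+1}.\tag{B.3}$$
The left endpoints also differ by $O(\delta)$.

*Step 2: the interior.* Let $\phi$ be a Schwartz function such that $\mathcal F\phi$ equals one near zero, is bounded by one and vanishes outside $[-1,1]$. Put $\phi_h=\phi(\cdot/h)/h$. Then $\|\phi_h*(F-G)\|_2\le\Delta$.

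At points inside both supports and at distance at least $H$ from all four endpoints, Taylor's formula gives
$$|F-\phi_h*F|+|G-\phi_h*G|\lesssim h^s+(h/H)^N\lesssim h^s.$$
We change variables by $\hat T$ and remove the shift $\tau-\tau'$. For $H'=CH$ this yields
$$\|f-f'\|_{L^2[-B+H',-H']}\lesssim\Delta+h^s+\delta^{s\wedge1}.$$

*Step 3: the boundary.* On $[-2H',0]$ the function $f-f'$ is within $O(H^s)$ of a polynomial of degree less than $s$. Norms on this space of polynomials are equivalent, so after rescaling
$$\|f-f'\|_{L^2[-H',0]}\lesssim\|f-f'\|_{L^2[-2H',-H']}+H^{s+1/2}.$$
The left end of $I$ is treated in the same way. Since $(1-\gamma)(s+\frac12)\ge s$, we have $H^{s+1/2}\lesssim h^s+\Delta$.

It remains to bound $\delta^{s\wedge1}$. If $s\ge1$, then (B.3) gives $\delta\lesssim h^s+\Delta$. If $1/2<s<1$, then $(1-\gamma)(s+1)\ge1$ and $(1-\gamma)/2\ge1-s$. By (B.3) and Young's inequality,
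$$\delta\lesssim h+\Delta^2+\Delta h^{1-s}\lesssim h+\Delta^{1/s}.$$
In both cases $\delta^{s\wedge1}\lesssim h^s+\Delta$. ∎

**Lemma B.2 (Endpoint).** *Let $s\le1/2$ and $u^+=T(0)$. For a suitable constant $b_1$,*
$$\mathbb E[1_{\mathcal E}|\hat u-u^+|^{2s}]\lesssim K^{-2s}.$$

*Proof of Lemma B.2.* Given the skills outside $V_1$, the scores $u_i$, $i\in V_1$, are i.i.d. Their density is bounded, vanishes to the right of $u^+$, and is at least $c$ on $[u^+-h,u^+]$.

Since $nh\ge n^{2s/(2s+1)}$, Chernoff's bound shows that the following two statements hold with probability $1-O(n^{-1})$:

- every interval of length $h$ contains at most $Cmh$ scores;
- the interval $[u^+-h,u^+]$ contains at least $cmh$ scores.

We work on the intersection of this event with $\mathcal E$, which is $\mathcal G$-measurable. There $|\tilde u_i-u_i|\le\varepsilon/2$, and thus $|\tilde u^+-u^+|\le\varepsilon/2+h$. It follows that $V^+$ contains every player with $u_i\ge u^+-h$, and that $|V^+|\lesssim mw$. The grid has $O(w/h)$ points, one of which is a point $v_0\in[u^+-h,u^+]$.

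Put
$$q(v)=\frac1{mh}\sum_{i\in V^+}\chi\Big(\frac{v-u_i}h\Big).$$
The lower counting bound gives $q(v_0)\ge2b_1$ for a constant $b_1>0$. The upper counting bound and the decay of $\chi$ give $q(v)\le b_1/2$ for $v\ge u^++C_3h$, if $C_3$ is large. Hence $|\hat u-u^+|\lesssim h$ whenever $|\hat q-q|<b_1/2$ on the grid.

By Lemma 3.1 and Minkowski's inequality,
$$\mathbb E\big[|\hat q(v)-q(v)|^2\,\big|\,\mathcal G\big]\lesssim\frac{L^2w}n\,xe^{x/2}.$$
Note that $(Lw)^2\lesssim1+x\log n$. By Chebyshev's inequality and a union bound, the condition on the grid fails with probability at most a multiple of
$$(Lw)^2\frac Ln\,xe^{x/2}\lesssim K^{-2s}e^{-x/4}\log n.$$

Even then $|\hat u-u^+|\lesssim h+\varepsilon$. The term $h$ contributes $O(K^{-2s})$ in any case, so it suffices to show
$$\varepsilon^{2s}e^{-x/4}\log n\lesssim1.$$
If $D\ge n^{1/(2s+1)}$, then $\varepsilon$ is at most a negative power of $n$. Otherwise $K^2\le n^{1/(2s+1)}\log n$, so $e^{-x}=K^{2s+1}/n$ is at most a negative power of $n$, while $\varepsilon\lesssim1$. ∎

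*Proof of the upper bound in Theorem 4.1.* For $s>1/2$, the pairs $(\hat f,\hat\tau)$ and $(f,\tau_*)$ have discrepancy $\Delta\le2\Delta_*$. Lemma B.1 and (B.1) give the claim.

For $s\le1/2$, let $F$ be the density with characteristic function $c_{f,\tau_*}$. Extended by zero, both $f$ and $F$ have $L^2$-modulus of continuity $O(|t|^s)$, because their jumps contribute only $O(|t|^{1/2})$. By Parseval's identity, $\|\hat F-F\|_2\lesssim\Delta_*+h^s$.

Since $\hat T'(\theta+\hat\tau)F(\hat T(\theta+\hat\tau))=f(\theta+\hat\tau-\tau_*)$, we obtain
$$\|\hat f-f\|_2\lesssim\Delta_*+h^s+|\hat\tau-\tau_*|^s,\qquad |\hat\tau-\tau_*|\lesssim|\hat u-u^+|+\zeta.$$
By (3.1) and Jensen's inequality,
$$\mathbb E[1_{\mathcal E}\zeta^{2s}]\lesssim(nD)^{-s}+D^{-rs}\lesssim K^{-2s}.$$
Lemma B.2 and (B.1) complete the proof. ∎

*Proof of the upper bound in Theorem 4.2.* For laws $\nu_1,\nu_2$ on $[0,1]$ with characteristic functions $\varphi_1,\varphi_2$,
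$$W_1(\nu_1,\nu_2)\lesssim\frac1{L'}+\Big(\int_{-L'}^{L'}|\varphi_1(\xi)-\varphi_2(\xi)|^2\xi^{-2}\,d\xi\Big)^{1/2}.$$
Indeed, convolving the difference of the distribution functions with $\phi_{1/L'}$ changes it by $O(1/L')$ in $L^1$. The $L^1[0,1]$-norm of the convolution is then bounded by Parseval's identity.

Apply this inequality to $c_{\hat P,\hat\tau}$ and $c_{P,\tau_*}$. The inverse of $\hat T$ is Lipschitz on the relevant interval. By the definition of $\hat P$ and by (3.2) with $r=3$,
$$\mathbb E[1_{\mathcal E}\rho(\hat P,P)^2]\lesssim\frac1{L'^2}+\frac1n+\frac{L'n^{1/4}}{nD}+\frac{L'}{D^3}.$$
The last term is $O(L'^{-2})$. The third term is $O(L'^{-2})$ if $D\le n$, and $O(1/n)$ if $D>n$. ∎

### Lower bounds

Recall the noise density $g$ from Section 2.3.

**Lemma B.3 (Perturbations).** *Let $\kappa\ge1$ with $x=\kappa^2/D\le\log n$. Put $\lambda=C_4\kappa$, with $C_4=C_4(s,B)$ large. There are $\ell\asymp(1+x)/\lambda$, $\ell\le B/8$, and $J\asymp1/\ell$ functions $\varphi_1,\dots,\varphi_J$, supported in non-overlapping intervals of length $2\ell$ in the middle half of $I$, such that:*

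1. *$\int\varphi_j=0$, $\|\varphi_j\|_2^2\ge\ell/8$, and $\|\varphi_j^{(l)}\|_\infty\le(2\lambda)^l$ for $0\le l\le\lceil s\rceil$;*
2. *for every density $f$ on $I$ with $f\ge1/(2B)$,*
$$\int\frac{(\varphi_j*g)^2}{f*g}\lesssim\ell e^{-2x}.$$

*Proof of Lemma B.3.* Put $d=\lceil x\rceil+\lceil s\rceil+1$ and $\ell=16d/\lambda$. Since $x\le\kappa$, we have $\ell\le B/8$ for large $C_4$.

Let $\omega$ be the convolution of $1_{[-1/2,1/2]}$ with $d$ copies of the uniform density on $[-1/(2d),1/(2d)]$. It is even and unimodal, is supported in $[-1,1]$, and satisfies $0\le\omega\le1$ and $\int\omega=1$. Moreover,
$$\|\omega^{(l)}\|_\infty\le(2d)^l\quad(l\le d),\qquad |\mathcal F\omega(y)|\le4^{-d}\quad(|y|\ge8d).$$
Set $\varphi(t)=\omega(t/\ell)\sin(\lambda t)$, and take $J=\lfloor B/(4\ell)\rfloor$ translates of $\varphi$.

The function $\varphi$ is odd, and the derivative bounds follow from Leibniz's rule. We have $\int\omega^2\ge1/2$, and $\omega^2$ has total variation at most $2$. An integration by parts gives
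$$\|\varphi\|_2^2\ge\frac\ell4-\frac1{2\lambda}\ge\frac\ell8.$$
This proves the first claim.

For $|\xi|\le\lambda/2$ we have $|\mathcal F\varphi(\xi)|\le\ell4^{-d}$. For $|\xi|\ge\lambda/2$, inequality (2.1) gives
$$|\mathcal Fg(\xi)|^2\le\exp\Big(-\min\Big\{\frac{\lambda^2}{32M},\frac M2\Big\}\Big)\le e^{-2x},$$
because $C_4$ is large and $M\ge2C_0\log n$. Hence
$$\|\varphi*g\|_2^2\lesssim\lambda\ell^216^{-d}+\ell e^{-2x}\lesssim\ell e^{-2x}.$$

By the central limit theorem, $g$ gives mass at least $1/4$ to each of $[0,B/2]$ and $[-B/2,0]$. Therefore $f*g\ge1/(8B)$ on $I$, which bounds the integral over $I$.

Outside $I$ we use $|\varphi_j*g|\le2B\,(f*g)$. By Chernoff's bound for the gamma law,
$$\int_{I^c}\frac{(\varphi_j*g)^2}{f*g}\le2B\|\varphi_j\|_1\int_{|t|\ge B/4}g(t)\,dt\lesssim\ell e^{-c(B)M}.$$
For large $C_0$ this is at most a multiple of $\ell n^{-2}\le\ell e^{-2x}$. ∎

*Proof of the lower bound in Theorem 4.1.* By Lemma 2.2, it suffices to prove the bound for the i.i.d. sample $X_1,\dots,X_n$ with density $f*g$. Apply Lemma B.3 with $\kappa=K$. For $\sigma\in\{0,1\}^J$ put
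$$f_\sigma=\frac1B+a\lambda^{-s}\sum_{j=1}^J\sigma_j\varphi_j\quad\text{on }I.$$
For a small constant $a>0$, these functions belong to $\mathcal D$ and are at least $1/(2B)$.

If $\sigma$ and $\sigma'$ differ in one coordinate, then (3.3) gives
$$n\,\chi^2(f_{\sigma'}*g,f_\sigma*g)\lesssim na^2K^{-2s}\ell e^{-2x}=a^2K\ell e^{-x}\lesssim a^2(1+x)e^{-x}\lesssim a^2.$$
For small $a$, the laws of the two samples are therefore at total variation distance at most $1/2$. The perturbations have disjoint supports, so Assouad's lemma (Tsybakov, 2009, Section 2.7.2) bounds the risk from below by a multiple of
$$J\,a^2\lambda^{-2s}\ell\asymp K^{-2s}.\qquad∎$$

*Proof of the lower bound in Theorem 4.2.* Consider the laws
$$P_t=(\tfrac12+t)\delta_{-B}+(\tfrac12-t)\delta_0,\qquad t\in\{0,\,1/(4\sqrt n)\}.$$
Their $\rho$-distance is $B/(4\sqrt n)$. Even if the skills are observed, the two samples are at total variation distance at most $1/2$. Le Cam's two-point method gives the term $n^{-1/2}$, which is the leading term if $D>n$.

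Now let $D\le n$. Apply Lemma B.3 with $s=1$ and $\kappa=\sqrt{D\log n}$, so that $x=\log n$. Put $S=\sum_j\varphi_j$, and let $Q_0$ and $Q_1$ have densities $f_0=1/B$ and $f_1=f_0+S/(2B)$ on $I$. By the triangle inequality,
$$n\,\chi^2(f_1*g,f_0*g)\lesssim nJ^2\ell n^{-2}\lesssim\lambda/n\to0.$$

It remains to show that $\rho(Q_1,Q_0)\gtrsim1/\lambda$. Let $U$ be the compactly supported primitive of $S$. Since $|U|\le\ell$, we have $W_1(Q_1,Q_0)\le\ell/4\le B/32$. Thus a shift $|\tau|>B/4$ leaves a distance of at least $B/8$.

For $|\tau|\le B/4$, the distribution functions of $Q_1$ and $Q_0*\delta_\tau$ differ by $U/(2B)+\tau/B$ on the middle half of $I$. The function $S'/(2\lambda)$ is supported there, is bounded by one and has integral zero. Integrating against it gives
$$W_1(Q_1,Q_0*\delta_\tau)\ge\frac{\|S\|_2^2}{4B\lambda}\gtrsim\frac1\lambda.$$
Lemma 2.2 and Le Cam's method now give the term $(D\log n)^{-1/2}$. ∎
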